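\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\An}{\mathfrak A}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title{A Short Proof of Subgroup Permanental Dominance in Order Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeng recently proved Lieb's permanental-dominance conjecture for $4\times4$
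matrices: $d_\chi^H(A)/\chi(1)\leq\per A$ whenever $H\leq\Sn_4$, $\chi$ is
an irreducible character of $H$, and $A$ is Hermitian positive semidefinite.
This paper gives a short, self-contained proof of the same theorem.  For the
two non-real characters of the alternating group, which account for most of
the length of the original argument, the gap is written as a sum of six
squares and three nonnegative terms.  One further inequality covers every
character of every $2$-subgroup, and the subgroups of orders three and six
are deduced from those of orders twelve and twenty-four.  The identity also
determines the equality cases for the non-real characters of the
alternating group.
\end{abstract}

\noindent\textbf{Key words.} permanent, generalized matrix function,
correlation matrix, alternating group, sum of squares

\smallskip
\noindent\textbf{AMS subject classifications.} 15A15, 15B57, 20C15

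\section{Introduction and main theorem}\label{sec:introduction}

Lieb's permanental-dominance conjecture \cite{lieb1966} predicts that, on
Hermitian positive-semidefinite matrices, no normalized generalized matrix
function exceeds the permanent.  The largest order in which it is known for
all subgroups is four, by a recent theorem of Zeng \cite{zeng2026}.  The
present paper proves that theorem again, in full, by an elementary argument
that can be checked by hand.

The conjecture is the counterpart of Schur's theorem \cite{schur1918}, by
which the determinant is the least of these functions.  Marcus
\cite{marcus1963} settled the case of the trivial subgroup.  For immanants,
where the subgroup is all of $\Sn_n$, work of Pate and others reaches order
thirteen \cite{pate1998}, and a preprint of Li reaches order fifteen
\cite{li2026}.  For arbitrary subgroups, order three follows from a theorem
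of Bapat and Sunder \cite{bapatsunder1986} and was studied in detail by
Tabata \cite{tabata2015}.  Wanless \cite{wanless2022} surveys these results
and the stronger permanent-on-top conjecture, which is not addressed here.

In order four, Barrett, Hall, and Loewy \cite{barretthallloewy1999}
described the inequalities given by class functions on $\Sn_4$.  The two
non-real characters of the alternating group $\An_4$ lie outside that
setting, and they leave no slack: James \cite{james1992} found a
non-diagonal correlation matrix, up to scale, at which one of them attains
the permanent.  Zeng's proof lists thirty-seven character cases.  It treats
these two by passing to a polynomial on $3\times3$ Gram matrices, minimizing
over part of the variables, and certifying the signs of the resulting
coefficients, in one instance with a $6\times6$ rational Gram matrix.  That
proof is accompanied by a Lean formalization.

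Given $A=(a_{ij})\in M_4(\CC)$, a subgroup $H\leq\Sn_4$, and a character
$\chi$ of $H$, put
\[
 m(\sigma)=\prod_{i=1}^4a_{i,\sigma(i)},\qquad
 d_\chi^H(A)=\sum_{\sigma\in H}\chi(\sigma)\,m(\sigma),\qquad
 \per A=\sum_{\sigma\in\Sn_4}m(\sigma).
\]

\begin{theorem}[Order-four dominance; Zeng \cite{zeng2026}]\label{thm:main}
If $A\in M_4(\CC)$ is Hermitian positive semidefinite, $H\leq\Sn_4$, and
$\chi$ is an irreducible complex character of $H$, then
\begin{equation}\label{eq:main}
 \frac{d_\chi^H(A)}{\chi(1)}\leq\per A.
\end{equation}
\end{theorem}

The proof has three new steps.  The main one concerns a non-real character
of $\An_4$ with values $1,\omega,\bar\omega$.  When $A$ has unit diagonal,
the numbers
\[
 a_{ij}-\bar\omega\,a_{ik}a_{kj}-\omega\,a_{il}a_{lj},
 \qquad (i,j,k,l)\text{ an even arrangement of }1,2,3,4,
\]
have squared moduli whose sum captures the whole dependence of the gap on
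$\omega$.  What is left is nonnegative by a trace inequality and AM--GM.
The second step bounds the sum of $|m(\sigma)|$ over a Sylow $2$-subgroup by
the permanent, so that no character of a $2$-subgroup has to be computed.
The third obtains the subgroups of orders three and six by applying the
result for $\An_4$ and $\Sn_4$ to a block-diagonal matrix.

The other ingredients are not new.  The cycle sums $T,D,C,F$, the moment
inequality~\eqref{eq:moment}, its use for the characters of degree three,
and the use of Cauchy--Schwarz in the exterior square are taken from
\cite[Section~3]{zeng2026}.  The block expansion in Lemma~\ref{lem:sylow}
and the inequality in Lemma~\ref{lem:lieb} are special cases of results of
Lieb \cite{lieb1966}.  All of these are proved below.  Beyond linear
algebra, only Sylow's theorem and basic character theory, including the
tables of $\An_4$ and $\Sn_4$, are assumed.

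Section~\ref{sec:reductions} normalizes the matrix and sorts the subgroups
into three kinds.  Section~\ref{sec:general} proves the general inequalities
and settles the $2$-subgroups.  Section~\ref{sec:a4} proves the identity for
$\An_4$, and Section~\ref{sec:completion} finishes the proof of
Theorem~\ref{thm:main}.  Section~\ref{sec:equality} reads off the equality
cases of the identity.

\section{Reductions and the three kinds of subgroups}\label{sec:reductions}

\subsection{Reality and normalization}

A \emph{correlation matrix} is a positive-semidefinite matrix with unit
diagonal.  The following reductions are standard.

\begin{lemma}[Normalization]\label{lem:normalization}
Both sides of~\eqref{eq:main} are real.  In proving Theorem~\ref{thm:main},
one may assume that $A$ is a correlation matrix and replace $H$ by any
conjugate subgroup.
\end{lemma}

\begin{proof}
Inverting $\sigma$ conjugates both $m(\sigma)$ and $\chi(\sigma)$, so the
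sums are real.  If some $a_{ii}$ is zero, then row $i$ is zero and every
$m(\sigma)$ vanishes.  Otherwise $(a_{ij}/\sqrt{a_{ii}a_{jj}})$ is a
correlation matrix whose monomials are those of $A$ divided by
$\prod_ia_{ii}$.  Finally, for $\pi\in\Sn_4$, the correlation matrix
$(a_{\pi(i),\pi(j)})$ has monomial $m(\sigma)$ at $\pi^{-1}\sigma\pi$.
\end{proof}

From now on $A$ is a correlation matrix.  In particular $|a_{ij}|\leq1$, and
$a_{ij}=\ip{x_i}{x_j}$ for some unit vectors $x_1,\dots,x_4$, the inner
product being linear in its first argument.

\subsection{Subgroups}

Let $W\leq\Sn_4$ be the stabilizer of the partition $\{\{1,2\},\{3,4\}\}$,
and regard $\An_3\leq\Sn_3$ as subgroups of $\Sn_4$ fixing $4$.

\begin{lemma}[Three kinds of subgroups]\label{lem:subgroups}
Up to conjugacy, a subgroup $H\leq\Sn_4$ is contained in $W$, or is one of
$\An_4,\Sn_4$, or is one of $\An_3,\Sn_3$.
\end{lemma}

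\begin{proof}
Since $|W|=8$, Sylow's theorem gives the first alternative when $3$ does not
divide $|H|$.  Otherwise we may assume $(123)\in H$.  If $H$ fixes $4$, it
is $\An_3$ or $\Sn_3$.  If not, $H$ is transitive, so $12$ divides $|H|$ and
$H$ is $\An_4$ or $\Sn_4$.
\end{proof}

\section{General inequalities and the \texorpdfstring{$2$}{2}-subgroups}
\label{sec:general}

\subsection{Cycle sums}

Let $T$, $D$, $C$, and $F$ be the sums of $m(\sigma)$ over the
transpositions, double transpositions, three-cycles, and four-cycles,
respectively.  They are real, $T$ and $D$ are nonnegative, and
\begin{equation}\label{eq:per}
 \per A=1+T+D+C+F.
\end{equation}
The three perfect matchings of $\{1,2,3,4\}$ have weights
\[
 s_1=|a_{12}|^2+|a_{34}|^2,\qquad
 s_2=|a_{13}|^2+|a_{24}|^2,\qquad
 s_3=|a_{14}|^2+|a_{23}|^2,
\]
and $T=s_1+s_2+s_3\leq6$.  Put
\[
 P=s_1s_2+s_1s_3+s_2s_3.
\]
Two distinct edges meet exactly when they belong to different matchings.
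Hence $P$ is also the sum of $|a_{ik}a_{kj}|^2$ over the twelve undirected
two-edge paths $i,k,j$.

\begin{lemma}[Scalar inequalities]\label{lem:scalar}
Every $4\times4$ correlation matrix satisfies
\begin{gather}
 T^2\leq2T+3C,\label{eq:moment}\\
 2|F|\leq P\leq T^2/3.\label{eq:amgm}
\end{gather}
In particular, $|F|\leq T^2/6\leq T$.
\end{lemma}

\begin{proof}
The matrix $B=A-I$ has zero diagonal, so $\tr B=0$, $\tr B^2=2T$, and
$\tr B^3=3C$.  With the Hermitian matrix $K=B-\frac T2I$,
\[
 0\leq\tr(KAK)=\tr\Bigl((I+B)\bigl(B^2-TB+\tfrac{T^2}4I\bigr)\Bigr)
 =2T+3C-T^2.
\]
This is~\eqref{eq:moment}.

For $p<q$, exactly two four-cycles use the edges of the $p$th and $q$th
matchings, and all six four-cycles arise in this way.  AM--GM within each
matching bounds their monomials by
\begin{equation}\label{eq:four-cycle}
 |m(\sigma)|\leq\frac{s_p}2\cdot\frac{s_q}2.
\end{equation}
Summing gives $|F|\leq P/2$.  Lastly,
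$T^2-3P=\frac12\sum_{p<q}(s_p-s_q)^2\geq0$.
\end{proof}

\subsection{Two block inequalities}

\begin{lemma}[Absolute values on a Sylow subgroup]\label{lem:sylow}
Every $4\times4$ correlation matrix satisfies
\[
 \sum_{\sigma\in W}|m(\sigma)|\leq\per A.
\]
\end{lemma}

\begin{proof}
Write $A=\mat{M&X\\X^*&N}$ with $2\times2$ blocks, and set
$u=a_{13}a_{24}$ and $v=a_{14}a_{23}$, so that $\det X=u-v$.  The four
elements of $W$ that preserve $\{1,2\}$ have nonnegative monomials.  The
other four have monomials $u\bar u$, $u\bar v$, $v\bar u$, $v\bar v$.

The sixteen permutations outside $W$ are the cycles $(i'\ i\ j\ j')$ with
$i,i'\in\{1,2\}$ and $j,j'\in\{3,4\}$, where a repeated index is written
only once.  Because the diagonal of $A$ is one, their monomials add up to
$\sum a_{i'i}a_{ij}a_{jj'}a_{j'i'}=\tr(MXNX^*)$.  Therefore
\begin{align*}
 \per A-\sum_{\sigma\in W}|m(\sigma)|
 &=\tr(MXNX^*)+|u+v|^2-(|u|+|v|)^2\\
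 &\geq\tr(MXNX^*)-|\det X|^2,
\end{align*}
since $(|u|+|v|)^2\leq2|u|^2+2|v|^2=|u+v|^2+|u-v|^2$.

The product of the positive-semidefinite matrices $M$ and $XNX^*$ has two
nonnegative eigenvalues.  Also $|\det X|^2\leq\det M\det N$, by
Cauchy--Schwarz for $x_1\wedge x_2$ and $x_3\wedge x_4$.  AM--GM for the
eigenvalues now gives
\[
 \tr(MXNX^*)\geq2|\det X|\sqrt{\det M\det N}\geq2|\det X|^2,
\]
which proves the lemma.
\end{proof}

\begin{proposition}[The $2$-subgroups]\label{prop:two-groups}
Inequality~\eqref{eq:main} holds whenever $H\leq W$.
\end{proposition}

\begin{proof}
Since $|\chi(\sigma)|\leq\chi(1)$, the left side of~\eqref{eq:main} is at
most $\sum_{\sigma\in W}|m(\sigma)|$.  Apply Lemma~\ref{lem:sylow}.
\end{proof}

The second block inequality is due to Lieb.  Its usual Gram-vector proof,
also given in \cite{zeng2026}, is included for completeness.

\begin{lemma}[Deleting an index]\label{lem:lieb}
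If $A'$ is the leading $3\times3$ block of $A$, then $\per A'\leq\per A$.
\end{lemma}

\begin{proof}
For $\{i,k,l\}=\{1,2,3\}$ let $y_i=x_k\otimes x_l+x_l\otimes x_k$.  Then
$\ip{y_i}{y_j}=2\per A'(i|j)$, where $A'(i|j)$ omits row $i$ and column $j$.
Expansion along the last row and column yields
\[
 \per A-\per A'=\sum_{i,j=1}^3a_{i4}a_{4j}\per A'(i|j)
 =\frac12\Bigl\|\sum_{i=1}^3a_{i4}y_i\Bigr\|^2\geq0.\qedhere
\]
\end{proof}

\section{The non-real \texorpdfstring{$\An_4$}{A4} characters: a sum of six
squares}\label{sec:a4}

The three-cycles form two conjugacy classes in $\An_4$: the class
$\{(123),(134),(142),(243)\}$ and the class of their inverses.  Let $Z$ be
the sum of $m(\sigma)$ over the first class, so that $C=Z+\bar Z$.

Let $\omega$ be either primitive cube root of unity.  The linear character
$\chi_\omega$ of $\An_4$ with $\chi_\omega((123))=\omega$ is trivial on the
double transpositions.  Thus
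\begin{equation}\label{eq:d-omega}
 d_{\chi_\omega}^{\An_4}(A)=1+D+2\Rea(\omega Z),
\end{equation}
and the two choices of $\omega$ give the two non-real characters.

For each ordered pair $i\neq j$ there is a unique $\pi\in\An_4$ with
$\pi(1)=i$ and $\pi(2)=j$.  With $k=\pi(3)$ and $l=\pi(4)$, define
\begin{equation}\label{eq:g}
 g_{ij}=a_{ij}-\bar\omega\,a_{ik}a_{kj}-\omega\,a_{il}a_{lj}.
\end{equation}
Exchanging $i$ and $j$ also exchanges $k$ and $l$, so
$g_{ji}=\overline{g_{ij}}$.

\begin{lemma}[Six squares]\label{lem:squares}
With this notation,
\begin{equation}\label{eq:squares}
 \sum_{i<j}|g_{ij}|^2=T+P-F-6\Rea(\omega Z).
\end{equation}
\end{lemma}

\begin{proof}
Using $\bar\omega^2=\omega$ in the last cross term, we have
\begin{align*}
 |g_{ij}|^2={}&|a_{ij}|^2+|a_{ik}a_{kj}|^2+|a_{il}a_{lj}|^2\\
 &-2\Rea(\omega\,a_{ij}a_{jk}a_{ki})
  -2\Rea(\bar\omega\,a_{ij}a_{jl}a_{li})
  +2\Rea(\omega\,a_{ik}a_{kj}a_{jl}a_{li}).
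\end{align*}
Sum over the twelve elements $\pi\in\An_4$.  The first term gives $2T$.  The
second runs once through the twelve two-edge paths and gives $P$, as does
the third.

The monomials on the second line belong to the cycles
\[
 (i\,j\,k)=\pi(123)\pi^{-1},\qquad
 (i\,j\,l)=\pi(124)\pi^{-1},\qquad
 (i\,k\,j\,l)=\pi(1324)\pi^{-1}.
\]
The first runs three times through the class of $(123)$, and the second
three times through the inverse class.  A four-cycle commutes with an odd
permutation, namely itself, so all six four-cycles are conjugate under
$\An_4$ and the third runs through them twice.  The three monomials
therefore sum to $3Z$, $3\bar Z$, and $2F$.  As $F$ is real and
$2\Rea\omega=-1$,
\[
 \sum_{i\neq j}|g_{ij}|^2=2T+2P-12\Rea(\omega Z)-2F.
\]
Dividing by two gives~\eqref{eq:squares}.
\end{proof}

\begin{proposition}[The gap identity]\label{prop:gap}
For every $4\times4$ correlation matrix $A$,
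\begin{equation}\label{eq:gap}
 3\bigl(\per A-d_{\chi_\omega}^{\An_4}(A)\bigr)
 =\sum_{i<j}|g_{ij}|^2+(2T+3C-T^2)+(T^2-3P)+2(P+2F),
\end{equation}
and each term on the right is nonnegative.
\end{proposition}

\begin{proof}
The left side equals $3T+3C+3F-6\Rea(\omega Z)$ by~\eqref{eq:per}
and~\eqref{eq:d-omega}, and so does the right side by~\eqref{eq:squares}.
The three expressions in parentheses are nonnegative by
Lemma~\ref{lem:scalar}.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proposition}[The groups $\An_4$ and $\Sn_4$]\label{prop:large}
Inequality~\eqref{eq:main} holds for $H=\An_4$ and $H=\Sn_4$.
\end{proposition}

\begin{proof}
The character tables of the two groups give the following nine normalized
functions $d_\chi^H(A)/\chi(1)$.
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
$\Sn_4$ & $\An_4$\\
\midrule
$1+D+C\pm(T+F)$ & $1+D+C$\\[2pt]
$1-\frac13D\pm\frac13(T-F)$ & $1-\frac13D$\\[2pt]
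$1+D-\frac12C$ & $1+D+2\Rea(\omega Z)$,\quad $1+D+2\Rea(\bar\omega Z)$\\
\bottomrule
\end{tabular}
\end{center}
By Lemma~\ref{lem:scalar}, $T\pm F\geq0$.  Hence the largest entry in the
first row is $\per A$ itself.  The largest entry in the second row is the
one with the plus sign, and
\[
 3\per A-(3-D+T-F)=2T+3C+4D+4F\geq T^2-4|F|\geq0
\]
by the same lemma.  In the third row, Proposition~\ref{prop:gap} bounds the
two $\An_4$ entries, and the $\Sn_4$ entry is their average.
\end{proof}

\begin{proposition}[The groups $\An_3$ and $\Sn_3$]\label{prop:small}
Inequality~\eqref{eq:main} holds for $H=\An_3$ and $H=\Sn_3$.
\end{proposition}

\begin{proof}
Let $V$ be the normal Klein four-subgroup of $\Sn_4$.  The group
$G=V\rtimes H$ is $\An_4$ or $\Sn_4$, and $H$ is the stabilizer of $4$ in
$G$.  Composing $\chi$ with the quotient map $G\to H$ extends it to an
irreducible character $\psi$ of $G$.

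Consider the correlation matrix $A'\oplus(1)$.  Its monomial at $\sigma$ is
$m(\sigma)$ if $\sigma(4)=4$ and is zero otherwise.
Proposition~\ref{prop:large} and Lemma~\ref{lem:lieb} then give
\[
 \frac{d_\chi^H(A)}{\chi(1)}
 =\frac{d_\psi^G(A'\oplus(1))}{\psi(1)}
 \leq\per(A'\oplus(1))=\per A'\leq\per A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:normalization} and~\ref{lem:subgroups}, we may take $A$
to be a correlation matrix and $H$ to be of one of the three listed kinds.
These are covered by Propositions~\ref{prop:two-groups}, \ref{prop:large},
and~\ref{prop:small}.
\end{proof}

\section{A consequence for the equality cases}\label{sec:equality}

This section is not needed for Theorem~\ref{thm:main}.  It shows that
James's example \cite{james1992}, reproduced in
\cite[Section~3]{wanless2022}, is essentially the only nontrivial one for
$\chi_\omega$.  Let $\eta=(\bar\omega-\omega)/\sqrt3$, so that $\eta^2=-1$,
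and put
\[
 J_\omega=I+\frac1{\sqrt3}
 \mat{0&1&1&1\\1&0&\eta&-\eta\\1&-\eta&0&\eta\\1&\eta&-\eta&0}.
\]
This matrix is Hermitian and $(J_\omega-I)^2=I$, so it is a correlation
matrix.

\begin{corollary}[Equality]\label{cor:equality}
A $4\times4$ correlation matrix satisfies
$d_{\chi_\omega}^{\An_4}(A)=\per A$ if and only if $A=I$ or
$A=UJ_\omega U^*$ for a diagonal unitary matrix $U$.
\end{corollary}

\begin{proof}
Conjugation by a diagonal unitary matrix changes no monomial.  Equality is
clear at $I$.  At $J_\omega$ one has $T=2$, $D=1/3$, $C=0$, $F=-2/3$, and
$Z=4\eta/(3\sqrt3)$, so~\eqref{eq:per} and~\eqref{eq:d-omega} both equal
$8/3$.

Conversely, suppose that equality holds and $A\neq I$.  Every term on the
right of~\eqref{eq:gap} vanishes.  From $T^2=3P$ we get $s_1=s_2=s_3>0$.
From $P+2F=0$, every four-cycle monomial is negative and attains the
bound~\eqref{eq:four-cycle}.  Thus the off-diagonal entries have a common
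modulus $r>0$, and $a_{ik}a_{kj}\overline{a_{il}a_{lj}}=-r^4$, which gives
$a_{il}a_{lj}=-a_{ik}a_{kj}$.  The equation $g_{ij}=0$ becomes
\[
 a_{ij}=\sqrt3\,\eta\,a_{ik}a_{kj}
 \qquad\text{for every even arrangement }(i,j,k,l).
\]
Comparing moduli shows that $r=1/\sqrt3$.  After a diagonal unitary
conjugation, $a_{12}=a_{13}=a_{14}=1/\sqrt3$.  The three arrangements with
$k=1$ then give $a_{23}=a_{34}=a_{42}=\eta/\sqrt3$, so $A=J_\omega$.
\end{proof}

\end{document}
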